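\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\renewcommand{\qedsymbol}{$\blacksquare$}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Singular values of the operators $Q_\f$]{Singular values of integral
operators with kernels $\f(\max\{x,y\})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine every singular value of the integral operator $Q_\f$ on
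$L^2(\R_+)$ with kernel $\f(\max\{x,y\})$ up to a factor $4$. Namely,
$\rho_n(\f)\le s_n(Q_\f)\le4\rho_n(\f)$, where $\rho_n(\f)$ measures how
well $\f$ can be matched by $n$ constants. The symbol may be complex, the
operator need not be compact, and both constants are best possible for each
$n$. We also characterize the condition $Q_\f\in\bS_p$, for all
$0<p<\infty$, by the mean square oscillation of $\f$ on dyadic intervals.
The same characterization holds for every symmetric quasi-Banach ideal.
Both results extend to two-dimensional canonical systems. There they give
two-sided bounds for each eigenvalue and a simple determinant test for trace
class resolvents.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\f$ be a complex function in $L^2_{\rm loc}(\R_+)$, $\R_+=(0,\infty)$,
and consider the operator
\[
(Q_\f f)(x)=\int_0^\infty\f(\max\{x,y\})f(y)\,dy
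\]
on $L^2(\R_+)$. The subject of this paper is the size of its singular values
$s_0\ge s_1\ge\cdots$.

Put $W_n=[2^n,2^{n+1})$ and $\beta_n=2^{n/2}\|\f\|_{L^2(W_n)}$, and write
$\f\in X_p$ if $\{\beta_n\}_{n\in\Z}\in\ell^p$. Aleksandrov, Janson, Peller
and Rochberg \cite{AJPR} proved that $Q_\f$ is bounded if and only if
$\f\in X_\infty$ (see also \cite{MV}), and that for $1<p<\infty$ it belongs
to the Schatten--von Neumann class $\bS_p$ if and only if $\f\in X_p$. They
showed that this fails for $p\le1$ and left the characterization in that
range open. For $p=1$ they obtained a sufficient condition on the $L^2$
modulus of continuity of $\f$ and a necessary condition on the $L^1$
modulus.

Our first result is stated in terms of the following numbers.

\begin{definition}
A \emph{chain of order} $m\ge0$ consists of points
$0=x_0<x_1<\dots<x_m<x_{m+1}=\infty$ and complex numbers
$c_1,\dots,c_{m+1}$ such that $c_{m+1}=0$ and, for $1\le j\le m$, $c_j\ne0$
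and $c_j\ne c_{j+1}$. Given a chain, put
\begin{align*}
A_0&=\sup_{0<x<x_1}x^{1/2}\|\f-c_1\|_{L^2(x,x_1)},\\
A_j&=\sup_{x_j<x<x_{j+1}}
\frac{\|\f-c_j\|_{L^2(x_j,x)}\,\|\f-c_{j+1}\|_{L^2(x,x_{j+1})}}
{|c_{j+1}-c_j|},\qquad1\le j\le m.
\end{align*}
We denote by $\rho_n(\f)$ the infimum of $\max_jA_j$ over all chains of
order at most $n$.
\end{definition}

Thus $A_j$ measures how far $\f$ is, on $(x_j,x_{j+1})$, from making a
single jump from $c_j$ to $c_{j+1}$. In \S\ref{S:main} we prove that
whenever $Q_\f$ is bounded,
\begin{equation}\label{I1}
\rho_n(\f)\le s_n(Q_\f)\le4\rho_n(\f),\qquad n=0,1,2,\dots,
\end{equation}
and that neither constant can be improved for any $n$. The case $n=0$ is the
boundedness criterion. Since $Q_\f$ has finite rank precisely when $\f$ is a
step function \cite[\S12]{AJPR}, one may view \eqref{I1} as a counterpart of
the Adamyan--Arov--Krein theorem on Hankel operators \cite{AAK}. It comes
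from an exact minimax formula for $s_n(Q_\f)$.

Our second result involves no optimization. For an interval $I$ let $\f_I$
be the mean of $\f$ over $I$. Let $\D$ be the family of intervals
$[k2^n,(k+1)2^n)$ with $n\in\Z$ and $k\ge1$. In \S\ref{S:ideals} we show
that for every $0<p<\infty$
\begin{equation}\label{I2}
\|Q_\f\|_{\bS_p}^p\asymp\sum_{n\in\Z}\beta_n^p
+\sum_{I\in\D}\Bigl(|I|\int_I|\f-\f_I|^2dx\Bigr)^{p/2}.
\end{equation}
Here $\ell^p$ may be replaced by any symmetric quasi-Banach sequence space,
so all Schatten--Lorentz classes are covered. In \S\ref{S:p1} we specialize
to $p=1$ and $p=1/2$. We also answer two questions from \cite{AJPR}: the
$L^2$ Dini condition is not necessary for $Q_\f\in\bS_1$, and membership in
$\bS_p$ localizes to the intervals $W_n$ also when $p<1$.

The closest later work concerns canonical systems. For real
$\f\in L^2(\R_+)$, the operator $-Q_\f$ is essentially the inverse of the
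operator of such a system. The criterion for $p>1$ was extended to canonical
systems by Romanov and Woracek \cite{RW} and to generalized indefinite
strings by Eckhardt and Kostenko \cite{EK}. Krein strings had been treated
for small $p$ by Kac \cite{K}. Langer, Reiffenstein and Woracek \cite{LRW}
determined, up to universal constants, a Stieltjes transform of the
eigenvalue counting function of a canonical system, and deduced a necessary
and sufficient condition for the resolvent to be in $\bS_p$, $0<p<2$. So a
criterion for $p\le1$ is already contained in their work. It is expressed
through an auxiliary kernel built from integrals of the Hamiltonian and
inverse functions, and it is hard to evaluate. In the limit circle case they
also gave a simpler quantity, obtained by partitioning the interval, which
determines the same transform up to a logarithmic factor.

We prove \eqref{I1} and \eqref{I2} for a class of kernels that includes
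these systems, with no use of \cite{LRW}. In \S\ref{S:can} this gives each
individual eigenvalue within a factor $4$, in place of an averaged count. It
also gives an $\bS_p$ criterion that is a plain sum of determinants, and it
shows that the partition quantity of \cite{LRW} characterizes $\bS_p$ with
no logarithmic loss.

Some of the ideas have a long history. Estimating singular values by adapted
partitions goes back to Birman and Solomyak \cite{BS} and, for Hardy
operators, to Edmunds, Evans and Harris \cite{EEH}. The decomposition along
the $W_n$ is that of \cite{AJPR}. For real symbols our choice of cutting
points was suggested by oscillation theory, which was applied to canonical
systems by Remling and Scarbrough \cite{RS1,RS2}. For complex symbols we use
instead Parrott's theorem \cite{P}, a standard tool for Hankel operators.

The letter $C$ stands for constants that may change from line to line. They,
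and the constants in $\asymp$, depend only on $p$ or on the sequence space
in question, unless we say otherwise. We write $\|f\|_\Delta$ for the norm
in $L^2(\Delta)$.

\section{Preliminaries}

\subsection*{Singular values}
For a bounded operator $T$ between Hilbert spaces,
$s_n(T)=\inf\{\|T-K\|:\rank K\le n\}$. We have
\begin{gather}
s_{n+k}(T+K)\le s_n(T)\quad\text{if }\rank K\le k,\label{rank}\\
s_n(T)=\sup_{\dim L=n+1}\ \min_{f\in L,\,\|f\|=1}\|Tf\|.\label{maxmin}
\end{gather}
The essential norm $\|T\|_e$, the distance from $T$ to the compact
operators, equals $\lim s_n(T)$. If $\|T\|_e<\|T\|$, then $T$ attains its
norm.

Parrott's theorem \cite{P} states that for Hilbert space operators
$B_1,B_2,B_3$,
\begin{equation}\label{parrott}
\min_Z\left\|\begin{pmatrix}B_1&B_2\\B_3&Z\end{pmatrix}\right\|
=\max\left\{\left\|\begin{pmatrix}B_1\\B_3\end{pmatrix}\right\|,\
\left\|\begin{pmatrix}B_1&B_2\end{pmatrix}\right\|\right\},
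\end{equation}
the minimum being attained.

\subsection*{Pairs}
Fix $d\ge1$. Functions take values in $\C^d$, and
$\xi\cdot\eta=\sum\xi_i\eta_i$, without conjugation. We write $e\otimes g$
for the operator $f\mapsto e\int g\cdot f$. A pair of functions $(e,g)$ is
\emph{admissible} on $\Delta=(a,b)$ if $e\in L^2(a,x)$ and $g\in L^2(x,b)$
for all $x\in\Delta$. For such a pair and $f\in L^2(\Delta)$ put
\[
(T^\Delta_{e,g}f)(x)=g(x)\int_a^xe\cdot f+e(x)\int_x^bg\cdot f .
\]
The kernel $k$ of this operator equals $e(x)g(y)^t$ for $x<y$ and satisfies
$k(x,y)=k(y,x)^t$. Hence, if $R=T^\Delta_{e,g}$ is bounded, then
\begin{equation}\label{sym}
R^*\bar f=\overline{Rf}.
\end{equation}

\begin{lem}\label{L:M}
Let $A^\Delta(e,g)=\sup_{x\in\Delta}\|e\|_{(a,x)}\|g\|_{(x,b)}$. Then
\[
A^\Delta(e,g)\le\|T^\Delta_{e,g}\|\le4A^\Delta(e,g).
\]
\end{lem}

\begin{proof}
The block of $T^\Delta_{e,g}$ acting from $L^2(x,b)$ to $L^2(a,x)$ is
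$e\otimes g$, which gives the left inequality. By Muckenhoupt's theorem
\cite{M}, the operator $f\mapsto|g(x)|\int_a^x|e|f$ on scalar $L^2(\Delta)$
has norm at most $2A^\Delta(e,g)$. This operator and its adjoint dominate
the two terms of $T^\Delta_{e,g}$.
\end{proof}

Throughout the paper, $(u,v)$ is an admissible pair on $\R_+$ with
$u\notin L^2(\R_+)$, and $T=T_{u,v}=T^{\R_+}_{u,v}$. The main example is
$Q_\f=T_{1,\f}$. Admissibility then means that $\f\in L^2(x,\infty)$ for all
$x>0$. This holds if $Q_\f$ is bounded \cite[\S2]{AJPR}, and also if
$\f\in X_\infty$.

\subsection*{Sequence spaces}
The decreasing rearrangement of a countable family $a=\{a_i\}$ is
$a^*_m=\inf\{t>0:\#\{i:|a_i|>t\}\le m\}$, $m\ge0$. A \emph{symmetric
quasi-Banach sequence space} is a complete quasi-normed space
$E\subset\ell^\infty$ such that $b\in E$ and $a^*\le b^*$ imply $a\in E$ and
$\|a\|_E\le\|b\|_E$. For a family with any countable index set we put
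$\|a\|_E=\|a^*\|_E$. By the Aoki--Rolewicz theorem \cite{KPR} and
completeness, there is $r\in(0,1]$ such that
\begin{equation}\label{AR}
\Bigl\|\sum_ja^{(j)}\Bigr\|_E^r\le C\sum_j\|a^{(j)}\|_E^r
\end{equation}
for finite or infinite sums. Let $K$ be a positive integer. Applying
\eqref{AR} to $K$ disjoint copies of $b$, we get
\begin{equation}\label{dil}
\|a\|_E\le CK^{1/r}\|b\|_E\quad\text{if}\quad
\#\{|a_i|>t\}\le K\#\{|b_i|>t\}\ \text{ for all }t>0.
\end{equation}

\section{Cutting the half-line}

The interval can be cut in two by a perturbation of rank one, and a complex
parameter remains free.

\begin{lem}\label{L:cut}
Let $(e,g)$ be admissible on $(a,b)$, let $a<s<b$, and let $z\ne0$. Let
$w=ze$ on $(a,s)$ and $w=g$ on $(s,b)$. Then $w\in L^2(a,b)$ and
\[
T^{(a,b)}_{e,g}=\Bigl(T^{(a,s)}_{e,\,g-ze}\oplus T^{(s,b)}_{e-g/z,\,g}\Bigr)
+z^{-1}w\otimes w.
\]
\end{lem}

\begin{proof}
Compare the kernels for $x<y$. In the cases $y<s$, $x<s<y$ and $s<x$, the
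kernel on the right is, respectively,
\begin{gather*}
e(x)(g-ze)(y)^t+ze(x)e(y)^t,\qquad z^{-1}ze(x)g(y)^t,\\
(e-g/z)(x)g(y)^t+z^{-1}g(x)g(y)^t.
\end{gather*}
Each of these equals $e(x)g(y)^t$.
\end{proof}

With a chain of order $m$ we associate the intervals
$\Delta_j=(x_j,x_{j+1})$ and the operators $R_j=T^{\Delta_j}_{e_j,g_j}$,
$0\le j\le m$, where
\[
e_0=u,\qquad e_j=\frac{v-c_ju}{c_{j+1}-c_j}\quad(j\ge1),\qquad
g_j=v-c_{j+1}u.
\]
Let $\rho_n(u,v)$ be the infimum of $\max_jA^{\Delta_j}(e_j,g_j)$ over the
chains of order at most $n$. Thus $\rho_n(1,\f)=\rho_n(\f)$.

With the convention $1/c_0=0$, the last operator of the chain is
\[
R_m=T^{(x_m,\infty)}_{u_m,v},\qquad u_m=u-v/c_m .
\]
Take $s>x_m$ and $z\ne0$ with $1/c_m+1/z\ne0$. We can \emph{extend} the
chain to one of order $m+1$ by the new point $x_{m+1}=s$ and the new value
$c_{m+1}$ given by $1/c_{m+1}=1/c_m+1/z$. Every chain is obtained from the
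chain of order $0$ by such extensions.

\begin{lem}\label{L:chain}
The extension leaves $R_0,\dots,R_{m-1}$ unchanged and replaces $R_m$ by the
two operators
\[
T^{(x_m,s)}_{u_m,\,v-zu_m}\qquad\text{and}\qquad
T^{(s,\infty)}_{u_m-v/z,\,v}.
\]
For every chain of order $m$, the operator $T-\bigoplus_{j=0}^mR_j$ is
bounded and has rank at most $m$.
\end{lem}

\begin{proof}
We have $u_m-v/z=u_{m+1}$, which identifies the second operator. If $m=0$,
then $z=c_1$ and the first operator is the new $R_0$. If $m\ge1$, then
\[
u_m=-\frac{v-c_mu}{c_m},\qquad v-zu_m=\frac z{c_{m+1}}(v-c_{m+1}u),\qquad
-\frac z{c_mc_{m+1}}=\frac1{c_{m+1}-c_m},
\]
so the first operator is the new $R_m$. The last assertion follows from
Lemma~\ref{L:cut} by induction.
\end{proof}

\section{Individual singular values}\label{S:main}

\begin{thm}\label{T:main}
Suppose that $T$ is bounded, and let $n\ge0$. Then
\begin{equation}\label{exact}
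s_n(T)=\inf\max_j\|R_j\|,
\end{equation}
where the infimum is over all chains of order at most $n$. Consequently,
\[
\rho_n(u,v)\le s_n(T)\le4\rho_n(u,v).
\]
If $u$ and $v$ are real, both statements remain true when only chains with
real $c_j$ are allowed.
\end{thm}

The proof rests on the next lemma. It says that a cut can be made so that
the piece cut off has a prescribed norm, attained twice.

\begin{lem}\label{L:double}
Let $(e,g)$ be admissible on $(a,\infty)$, with $e\notin L^2(a,\infty)$.
Suppose that $S=T^{(a,\infty)}_{e,g}$ is bounded and $\|S\|_e<t<\|S\|$. Then
there are $s\in(a,\infty)$ and $z\in\C$ such that
$R=T^{(a,s)}_{e,\,g-ze}$ satisfies
\[
s_0(R)=s_1(R)=t.
\]
If $e$ and $g$ are real, $z$ can be taken real.
\end{lem}

\begin{proof}
\emph{Step 1. Choice of $s$.}
Let $\chi_s$ be the characteristic function of $(a,s)$ and
$S_s=\chi_sS\chi_s$. Put
\[
L_s=\Bigl\{f\in L^2(a,s):\int_a^se\cdot f=0\Bigr\},\qquad
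\mu(s)=\bigl\|S|_{L_s}\bigr\|.
\]
For $f\in L_s$ the function $Sf$ vanishes on $(s,\infty)$, so $Sf=S_sf$.

The spaces $L_s$ increase with $s$. A function orthogonal to all of them is
a multiple of $\bar e$, and hence is zero, since $e\notin L^2$. Thus
$\mu(s)\to\|S\|>t$ as $s\to\infty$. As $s\downarrow a$, multiplication by
$\chi_s$ tends strongly to zero. Therefore
$\limsup\mu(s)\le\limsup\|S\chi_s\|\le\|S\|_e<t$.

Next, $\mu$ is continuous on $(a,\infty)$. Indeed, for $s<s'$,
\[
\|S_{s'}-S_s\|_{\bS_2}\le\sqrt2\,\|e\|_{(a,s')}\|g\|_{(s,s')},
\]
so $S_s$ is norm continuous. We have $\mu(s)=\|S_sP_s\|$, where $P_s$ is the
orthogonal projection onto $\{\chi_s\bar e\}^\perp$. At a point $s$ with
$\chi_se\ne0$, the projection $P_s$ is norm continuous too. At a point with
$\chi_se=0$ we have $S_s=0$, and so $\mu(s')\le\|S_{s'}\|\to0=\mu(s)$ as
$s'\to s$.

We can therefore fix $s$ with $\mu(s)=t$. Note that $\chi_se\ne0$. From now
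on we work in $L^2(a,s)$.

\emph{Step 2. Choice of $z$.}
We have $T^{(a,s)}_{e,\,g-ze}=S_s-z\,e\otimes e$. Write this operator as a
block matrix from $L_s\oplus\C\bar e$ to $\overline{L_s}\oplus\C e$, where
the bar denotes complex conjugation. Only the lower right entry depends on
$z$, and it takes all complex values. The first column has norm $\mu(s)=t$.
By \eqref{sym}, so does the first row. By \eqref{parrott} there is $z$ for
which $R=S_s-z\,e\otimes e$ has norm $t$. If $e$ and $g$ are real, then
$S_s$ and $e\otimes e$ are self-adjoint, and we may replace $z$ by its real
part.

\emph{Step 3. Multiplicity.}
The restriction $R|_{L_s}=S|_{L_s}$ has norm $t$ and essential norm less
than $t$. So there is a unit vector $f\in L_s$ with $\|Rf\|=t$. Since
$\|R\|=t$, we have $R^*Rf=t^2f$. Put $h=\overline{Rf}$. By \eqref{sym},
$Rh=\overline{R^*Rf}=t^2\bar f$, and so $R^*Rh=t^2h$. It remains to show
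that $f$ and $h$ are linearly independent.

Suppose they are not. Then $|Rf|=t|f|$ almost everywhere. Because
$f\in L_s$,
\[
(Rf)(x)=-g(x)\int_x^se\cdot f+e(x)\int_x^sg\cdot f .
\]
Let $q=|e|+|g|$, which is in $L^2(x,s)$ for each $x>a$, and let
$G(x)=\int_x^sq|f|$. Then $t|f|\le qG$. Hence $0\le-G'\le t^{-1}q^2G$, while
$G(s)=0$. Gronwall's inequality gives $G=0$ on $(a,s)$. Thus $f=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma~\ref{L:chain} and \eqref{rank}, $s_n(T)\le\max_j\|R_j\|$ for every
chain of order at most $n$.

For the converse let $s_n(T)<t'<t<t''$. We construct successively chains of
order $m=0,1,\dots$ such that $m\le n$ and
\begin{equation}\label{ind}
t'<s_1(R_j)\le s_0(R_j)<t'',\qquad0\le j<m.
\end{equation}
For $m=0$ there is nothing to check. Suppose that such a chain of order $m$
is given. If $\|R_m\|\le t$, we stop.

Otherwise, by \eqref{ind} and \eqref{maxmin}, the operator $\bigoplus R_j$
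is bounded below by a number greater than $t'$ on a subspace of dimension
$2m+1$. By Lemma~\ref{L:chain} and \eqref{rank},
\[
s_m(T)\ge s_{2m}\Bigl(\bigoplus_{j=0}^mR_j\Bigr)>t'>s_n(T),
\]
so that $m<n$. Moreover, $\|R_m\|_e\le\|T\|_e\le s_n(T)<t<\|R_m\|$. Also
$u_m\notin L^2(x_m,\infty)$, because $u$ is not square integrable at
infinity and $v$ is. Thus Lemma~\ref{L:double} applies to $R_m$ and provides
$s$ and $z$. Singular values are continuous in $z$, so after a small change
of $z$ we have $z\ne0$, $1/c_m+1/z\ne0$, and
\[
t'<s_1\bigl(T^{(x_m,s)}_{u_m,\,v-zu_m}\bigr)\le
s_0\bigl(T^{(x_m,s)}_{u_m,\,v-zu_m}\bigr)<t''.
\]
By Lemma~\ref{L:chain}, the extended chain satisfies \eqref{ind} with $m+1$
in place of $m$.

The construction must stop at some $m\le n$, and then
$\max_j\|R_j\|<t''$. This proves \eqref{exact}. In the real case every $z$,
and hence every $c_j$, can be chosen real. The inequalities for $\rho_n$
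follow from Lemma~\ref{L:M}.
\end{proof}

\begin{thm}
For each $n\ge0$, the constants $1$ and $4$ in \eqref{I1} are best possible.
\end{thm}

\begin{proof}
Let $\f(x)=1/x$. Then $\rho_n(\f)\le\rho_0(\f)=1$. The substitution $x=e^s$
turns $Q_\f$ into convolution with $e^{-|s|/2}$ on $L^2(\R)$, whose norm and
essential norm both equal $4$. So $s_n(Q_\f)=4$ and $\rho_n(\f)=1$.

Now let $0<\eps<1$ and $M>2$, and put
\[
B_k=(M^k,(1+\eps)M^k),\qquad\f=\eps^{-1/2}\sum_{k\ge0}M^{-k}\chi_{B_k}.
\]
Then $\|\f\|_{B_k}=M^{-k/2}$ and $\f\in L^2(\R_+)$. For any chain of order
$m$,
\[
A_m\ge\lim_{k\to\infty}\|1-\f/c_m\|_{(x_m,M^k)}M^{-k/2}=1,
\]
so $\rho_n(\f)\ge1$. Divide $\R_+$ into intervals $U_0,U_1,\dots$ by the
right endpoints of the $B_k$, so that $B_k\subset U_k$. For $k\ne l$ the
block of $Q_\f$ on $U_k\times U_l$ has norm at most $\sqrt2M^{-|k-l|/2}$.
The block on $U_k\times U_k$ is the sum of its part on $B_k\times B_k$, of
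norm $\eps^{1/2}$, and the rest, of norm at most $1$. Hence
\[
s_n(Q_\f)\le\|Q_\f\|\le1+\eps^{1/2}+2\sqrt2\sum_{i\ge1}M^{-i/2},
\]
which is arbitrarily close to $1$.
\end{proof}

\section{Schatten classes and other ideals}\label{S:ideals}

For an interval $\Delta$ with $u,v\in L^2(\Delta)$, let
\[
\delta(\Delta)=\|u\|_\Delta\min_{c\in\C}\|v-cu\|_\Delta .
\]
This is the square root of the Gram determinant of $u$ and $v$ in
$L^2(\Delta)$, and it increases with $\Delta$.

The function $X(x)=\int_0^x|u|^2$ is continuous and nondecreasing, and it
maps $[0,\infty)$ onto itself. For $J=[a,b)$ with $0<a<b<\infty$ put
$\wt J=X^{-1}(J)$. This is an interval, and $\|u\|_{\wt J}^2=|J|$. Therefore
\begin{equation}\label{mono}
\delta(\wt J')\le\bigl(|J'|/|J|\bigr)^{1/2}\delta(\wt J)\qquad
\text{if }J'\subset J.
\end{equation}
For $n\in\Z$ and $k\ge1$ we set
\begin{gather*}
I_{n,k}=[k2^n,(k+1)2^n),\qquad J_{n,k}=[k2^n,(k+2)2^n),\\
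\beta_n=2^{n/2}\|v\|_{\wt W_n},\qquad\delta_{n,k}=\delta(\wt J_{n,k}).
\end{gather*}
The $I_{n,k}$ form the family $\D$; they are exactly the dyadic subintervals
of the intervals $W_m$. For $T=Q_\f$ we have $\wt J=J$ and
$\delta(J)=|J|^{1/2}\|\f-\f_J\|_J$, and $\beta_n$ is as in the Introduction.

\begin{thm}\label{T:ideal}
Let $E$ be a symmetric quasi-Banach sequence space. The following are
equivalent:
\begin{enumerate}
\item $T$ is bounded and $\{s_m(T)\}_{m\ge0}\in E$;
\item $\{\beta_n\}_{n\in\Z}\in E$ and $\{\delta(\wt I)\}_{I\in\D}\in E$;
\item $\{\delta_{n,k}\}_{n\in\Z,\,k\ge1}\in E$.
\end{enumerate}
Moreover,
\[
\|\{s_m(T)\}\|_E\asymp\|\{\beta_n\}\|_E+\|\{\delta(\wt I)\}\|_E
\asymp\|\{\delta_{n,k}\}\|_E.
\]
\end{thm}

We first prove an upper and a lower estimate.

\begin{lem}\label{L:up}
Let $\Delta_1,\dots,\Delta_L$ be disjoint bounded intervals with
$v\in L^2(\Delta_i)$, and let $v'=v$ on their union and $v'=0$ elsewhere.
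Then $s_{3L}(T_{u,v'})\le\sqrt2\max_i\delta(\Delta_i)$.
\end{lem}

\begin{proof}
Let $\Delta=(a,b)$ be one of the intervals, and let $c$ be a minimizer in
the definition of $\delta(\Delta)$. Then
\[
T_{u,\,v\chi_\Delta}=T^\Delta_{u,\,v-cu}+c\,u\chi_\Delta\otimes u\chi_\Delta
+u\chi_{(0,a)}\otimes v\chi_\Delta+v\chi_\Delta\otimes u\chi_{(0,a)}.
\]
The first term acts in $L^2(\Delta)$ and has Hilbert--Schmidt norm at most
$\sqrt2\,\delta(\Delta)$. Sum over the intervals and apply \eqref{rank}.
\end{proof}

For $J=[a,b)$ let $J^*=[a-\ell,b+\ell)$, where $\ell=|J|/4$.

\begin{lem}\label{L:low}
Suppose that $T$ is bounded and that $J_1^*,\dots,J_N^*$ are disjoint and
have positive left endpoints. Then
$s_{N-1}(T)\ge8^{-1/2}\min_i\delta(\wt J_i)$.
\end{lem}

\begin{proof}
We may assume that all $\delta(\wt J_i)>0$. Let
$w_i=(v-\gamma_iu)\chi_{\wt J_i}$, where $\gamma_i$ is the minimizing
constant, and let $f_i=\bar w_i/\|w_i\|$. Then $\int u\cdot f_i=0$ and
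$\int v\cdot f_i=\|w_i\|$. So $Tf_i$ equals $\|w_i\|u$ to the left of
$\wt J_i$ and vanishes to the right of it.

Let $K_i^-$ and $K_i^+$ be the left and right components of
$J_i^*\setminus J_i$, each of length $\ell_i=|J_i|/4$, and put
\[
h_i=(2\ell_i)^{-1/2}\,u\,\bigl(\chi_{\wt K_i^-}-\chi_{\wt K_i^+}\bigr).
\]
Both $\{f_i\}$ and $\{h_i\}$ are orthonormal, and $\int u\cdot\bar h_i=0$.
It follows that $\langle Tf_i,h_j\rangle=0$ for $i\ne j$, while
\[
\langle Tf_i,h_i\rangle=(\ell_i/2)^{1/2}\|w_i\|=8^{-1/2}\delta(\wt J_i).
\]
Now use \eqref{maxmin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ideal}]
Let $\nu(t)=\#\{m:s_m(T)>t\}$.

(ii)$\Rightarrow$(i).
Fix $t>0$ and suppose that
\[
N(t)=\#\{n:\beta_n>t\}+\#\{I\in\D:\delta(\wt I)>t\}
\]
is finite. Start from the intervals $W_n$ with $\beta_n>t$, and keep
bisecting every interval $I$ for which $\delta(\wt I)>t$. Each bisection
adds one interval. So we end with at most $N(t)$ intervals, all satisfying
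$\delta(\wt I)\le t$. Let $v'=v$ on the union of the corresponding $\wt I$
and $v'=0$ elsewhere, and let $v''=v-v'$. For $x\in\wt W_n$,
\[
\|u\|_{(0,x)}^2\|v''\|_{(x,\infty)}^2\le2^{n+1}\sum_{m\ge n}2^{-m}t^2=4t^2,
\]
and the left side vanishes if $X(x)=0$. Hence $\|T_{u,v''}\|\le8t$ by
Lemma~\ref{L:M}. Since $N(t)=0$ for large $t$, the operator $T$ is bounded.
By Lemma~\ref{L:up}, $s_{3N(t)}(T)\le(8+\sqrt2)t$. Thus
$\nu(10t)\le3N(t)$ for all $t>0$, and (i) follows from \eqref{dil} and
\eqref{AR}.

(iii)$\Rightarrow$(ii).
By \eqref{mono}, $\delta(\wt I_{n,k})\le\delta_{n,k}$. To estimate
$\beta_n$, let $\gamma_n$ be the minimizing constant for $\wt J_{n,1}$, so
that $\|v-\gamma_nu\|_{\wt J_{n,1}}\le2^{-n/2}\delta_{n,1}$. The intervals
$J_{n,1}$ and $J_{n+1,1}$ overlap in an interval of length $2^n$, whence
\[
|\gamma_n-\gamma_{n+1}|\le2^{-n}(\delta_{n,1}+\delta_{n+1,1}).
\]
Also $|\gamma_n|\le2^{-n/2}\|v\|_{\wt J_{n,1}}\to0$ as $n\to\infty$. Summing
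and using $W_n\subset J_{n,1}$, we obtain
\[
\beta_n\le\delta_{n,1}+2^n|\gamma_n|\le4\sum_{i\ge0}2^{-i}\delta_{n+i,1}.
\]
By \eqref{AR}, $\|\{\beta_n\}\|_E\le C\|\{\delta_{n,k}\}\|_E$.

(i)$\Rightarrow$(iii).
We have $J_{n,k}^*=[(k-\frac12)2^n,(k+\frac52)2^n)$. By Lemma~\ref{L:low}
with $N=1$, the $\delta_{n,k}$ are bounded. Call $(n,k)$ a \emph{peak} if
\[
\delta_{n,l}\le2^{|l-k|}\delta_{n,k}\qquad\text{for all }l\ge1.
\]
Put $\pi_{n,k}=\delta_{n,k}$ if $(n,k)$ is a peak, and $\pi_{n,k}=0$ for all
other $(n,k)\in\Z^2$. Given $(n,k)$, let $k'$ maximize
$2^{-|l-k|}\delta_{n,l}$ over $l\ge1$. By the triangle inequality $(n,k')$
is a peak, and $\delta_{n,k}\le2^{-|k'-k|}\delta_{n,k'}$. Therefore
$\delta_{n,k}\le\sum_{j\in\Z}2^{-|j|}\pi_{n,k+j}$, and \eqref{AR} gives
\begin{equation}\label{peaks}
\|\{\delta_{n,k}\}\|_E\le C\|\{\pi_{n,k}\}\|_E.
\end{equation}

We claim that, with an absolute constant,
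\begin{equation}\label{level}
\#\{(n,k):t<\pi_{n,k}\le2t\}\le C\nu(t/\sqrt8),\qquad t>0.
\end{equation}
For fixed $k$, the intervals $J_{n,k}^*$ with $n$ in one residue class
modulo $3$ are disjoint. So by Lemma~\ref{L:low} the pairs with $k\le3$
contribute at most $9\nu(t/\sqrt8)$.

Let $F$ be a finite set of pairs counted in \eqref{level}, all with second
index at least $4$. Suppose that $(n,k),(m,l)\in F$, that $m\le n$, and that
$J_{m,l}^*$ meets $J_{n,k}^*$. Then
\[
k-3<l2^{m-n}<k+3.
\]
If $k'$ is the integer part of $l2^{m-n}$, then $k'\ge1$, $|k'-k|\le3$, and
$J_{m,l}\subset J_{n,k'}$. By \eqref{mono} and the definition of a peak,
\[
t<\delta_{m,l}\le2^{(m-n)/2}\delta_{n,k'}\le2^{(m-n)/2}\cdot8\cdot2t.
\]
Hence $n-m\le7$. For given $(n,k)$ there are thus at most
$\sum_{i=0}^76\cdot2^i<1536$ such pairs $(m,l)$. Select a member of $F$ with
largest $n$, discard all members whose enlarged intervals meet $J_{n,k}^*$,
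and repeat. We obtain at least $\#F/1536$ members with disjoint enlarged
intervals. By Lemma~\ref{L:low}, $\#F\le1536\,\nu(t/\sqrt8)$. This proves
\eqref{level}.

Summing \eqref{level} over the levels $2^it$, $i\ge0$, we get
\[
\#\{(n,k):\pi_{n,k}>t\}\le C\,\#\{(i,m):i,m\ge0,\ \sqrt8\,2^{-i}s_m(T)>t\}.
\]
By \eqref{dil} and \eqref{AR},
\[
\|\{\pi_{n,k}\}\|_E^r\le C\sum_{i\ge0}2^{-ir}\|\{s_m(T)\}\|_E^r.
\]
Together with \eqref{peaks}, this completes the proof.
\end{proof}

For $E=\ell^p$ and $T=Q_\f$ we obtain \eqref{I2}. It has a continuous form.

\begin{thm}\label{T:Sp}
Let $0<p<\infty$ and $\f\in L^2_{\rm loc}(\R_+)$. The following are
equivalent:
\begin{enumerate}
\item $Q_\f\in\bS_p$;
\item $\f\in X_p$ and
$\displaystyle\sum_{I\in\D}|I|^{p/2}\|\f-\f_I\|_I^p<\infty$;
\item $\f\in X_p$ and
$\displaystyle\int_0^\infty\!\!\int_0^{x/2}
h^{p/2-2}\,\|\f-\f_{(x,x+h)}\|_{(x,x+h)}^p\,dh\,dx<\infty$.
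\end{enumerate}
\end{thm}

\begin{proof}
Each condition implies that $(1,\f)$ is admissible, so (i) and (ii) are
equivalent by Theorem~\ref{T:ideal}. The integral in (iii) is that of
$\delta((x,x+h))^p$ with respect to the measure $h^{-2}dh\,dx$.

The sets $\{x\in I_{n,k},\ 2^{n-1}<h\le2^n\}$ have measure $1$ and cover the
domain of integration, and on each of them $(x,x+h)\subset J_{n,k}$. So the
integral is at most $\sum\delta_{n,k}^p$, and (i) implies (iii).

For $k\ge7$ the sets $\{x\in I_{n,k-1},\ 2\cdot2^n<h<3\cdot2^n\}$ are
disjoint, have measure $1/6$, and lie in the domain of integration. On each
of them $(x,x+h)\supset I_{n,k}$. For $k\le6$ we have
$\delta(I_{n,k})\le\beta_n+\beta_{n+1}+\beta_{n+2}$. Hence (iii) implies
(ii).
\end{proof}

The implication from left to right in the next corollary was left open for
$p<1$ in the remark after Theorem~6.4 of \cite{AJPR}. We write $Q_\f^{W_n}$
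for the compression of $Q_\f$ to $L^2(W_n)$.

\begin{cor}
Let $0<p<\infty$. Then $Q_\f\in\bS_p$ if and only if $\f\in X_p$ and
$\sum_n\|Q_\f^{W_n}\|_{\bS_p}^p<\infty$.
\end{cor}

\begin{proof}
Put $\f_n=\f\chi_{W_n}$. Each $I\in\D$ lies in exactly one $W_n$, so
\eqref{I2} gives
$\|Q_\f\|_{\bS_p}^p\asymp\sum_n\|Q_{\f_n}\|_{\bS_p}^p$. The operator
$Q_\f^{W_n}$ is a compression of $Q_{\f_n}$, and their difference has rank
at most two and singular values $\beta_n,\beta_n$. Hence
$\|Q_{\f_n}\|_{\bS_p}^p\asymp\beta_n^p+\|Q_\f^{W_n}\|_{\bS_p}^p$.
\end{proof}

\section{The cases $p=1$ and $p=1/2$}\label{S:p1}

By Theorem~\ref{T:Sp}, $Q_\f$ is of trace class if and only if $\f\in X_1$
and
\begin{equation}\label{trace}
\int_0^\infty\!\!\int_0^{x/2}
\Bigl(\frac1h\int_x^{x+h}|\f-\f_{(x,x+h)}|^2dy\Bigr)^{1/2}\frac{dh}h\,dx
<\infty.
\end{equation}
This is a Dini condition in which oscillation is measured in $L^2$ locally
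and in $L^1$ globally. Let us compare it with conditions on the moduli of
continuity
\[
\omega^{(q)}_\f(t;I)=\sup_{0\le s\le t}\|\f(\cdot+s)-\f\|_{L^q(I\cap(I-s))}.
\]
By \cite[\S10]{AJPR}, $Q_\f\in\bS_1$ if $\f\in X_1$ and
\begin{equation}\label{dini2}
\sum_{n\in\Z}2^{n/2}\int_0^{2^n}\omega^{(2)}_\f(t;W_n)\frac{dt}t<\infty.
\end{equation}
By \cite[\S15]{AJPR}, $Q_\f\in\bS_1$ implies that the $L^1$ modulus is
$o(1/|\log t|)$ on compact subintervals of $\R_+$. We can strengthen this
conclusion to a Dini condition.

\begin{cor}
If $Q_\f\in\bS_1$, then
\begin{equation}\label{dini1}
\sum_{n\in\Z}\int_0^{2^n}\omega^{(1)}_\f(t;W_n)\frac{dt}t
\le C\|Q_\f\|_{\bS_1}.
\end{equation}
\end{cor}

\begin{proof}
For $0\le s\le2^m$, the Cauchy--Schwarz inequality gives
\[
\int_{I_{m,k}}|\f(x+s)-\f(x)|\,dx\le2\int_{J_{m,k}}|\f-\f_{J_{m,k}}|\,dx
\le2\delta_{m,k}.
\]
So for $m\le n$, $\omega^{(1)}_\f(2^m;W_n)$ is at most $2\sum\delta_{m,k}$,
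the sum being over the $k$ with $I_{m,k}\subset W_n$. Sum over $m$ and $n$
and apply Theorem~\ref{T:ideal}.
\end{proof}

Neither Dini condition characterizes the trace class. The first example
below answers the question in \cite[\S10]{AJPR} whether \eqref{dini2} is
necessary.

\begin{example}
Let $\eps_j=2^{-2^j}$ and
$\f=\sum_{j\ge1}2^{-j}\eps_j^{-1/2}\chi_{(1,1+\eps_j)}$. The $j$th term
gives an operator of rank two with Hilbert--Schmidt norm at most $2^{1-j}$.
So $Q_\f\in\bS_p$ for every $p>0$. Since all terms are nonincreasing on
$(1,2)$, we have $\omega^{(2)}_\f(t;W_0)\ge2^{-j}$ for $t\ge\eps_j$. Each
interval $(\eps_j,\eps_{j-1})$ thus contributes at least $\frac12\log2$ to
\eqref{dini2}, and \eqref{dini2} fails.
\end{example}

\begin{example}
For $m\ge2$ let $\f_m$ equal $m$ on the intervals
$1+2^{-m}[j,j+m^{-2})$, $0\le j<2^m$, and vanish elsewhere. Then
$\|\f_m\|_{L^2}=1$ and
$\omega^{(1)}_{\f_m}(t;W_0)\le2\min\{1/m,\,m2^mt\}$. So the left side of
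\eqref{dini1} is bounded uniformly in $m$. On the other hand,
$\delta(I)=(1-m^{-2})^{1/2}|I|$ for dyadic $I\subset W_0$ with
$|I|\ge2^{-m}$. By \eqref{I2}, $\|Q_{\f_m}\|_{\bS_1}\ge m/C$. The closed
graph theorem now yields $\f\in L^2(W_0)\subset X_1$ for which the left side
of \eqref{dini1} is finite but $Q_\f\notin\bS_1$.
\end{example}

It was shown in \cite[\S8]{AJPR} that if $\f$ has locally bounded variation
and $Q_\f\in\bS_{1/2}$, then $\f'=0$ almost everywhere. If the derivative is
understood in the $L^2$ sense, no regularity has to be assumed.

\begin{cor}
If $Q_\f\in\bS_{1/2}$, then for almost every $x>0$
\[
\Bigl(\frac1{2h}\int_{x-h}^{x+h}|\f(y)-\f(x)|^2dy\Bigr)^{1/2}=o(h),
\qquad h\to0.
\]
\end{cor}

\begin{proof}
By Theorem~\ref{T:ideal}, the function
$\sum\delta_{n,k}^{1/2}|J_{n,k}|^{-1}\chi_{J_{n,k}}$ is integrable. Let $x$
be a Lebesgue point of $\f$ at which this series converges. Then
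$\delta_{n,k}=o(4^n)$ as $n\to-\infty$ with $x\in J_{n,k}$. For small $h$,
the interval $U_h=(x-h,x+h)$ lies in some $J_{n,k}$ with $2h\le2^n<4h$.
Hence $h^{-1/2}\|\f-\f_{U_h}\|_{U_h}=o(h)$. In particular
$|\f_{U_h}-\f_{U_{h/2}}|=o(h)$, and summation gives
$|\f_{U_h}-\f(x)|=o(h)$.
\end{proof}

\section{Canonical systems}\label{S:can}

Consider the system $y'=z\left(\begin{smallmatrix}0&-1\\1&0
\end{smallmatrix}\right)Hy$ on $[0,\infty)$, where
$H=\left(\begin{smallmatrix}h_1&h_3\\h_3&h_2\end{smallmatrix}\right)$ is
real, positive semidefinite, nonzero almost everywhere and locally
integrable. Let $\mathcal A_H$ be its self-adjoint realization with the
boundary condition $y_1(0)=0$. We use the standard normalization
\[
\int_0^\infty h_1<\infty,\qquad\int_0^\infty h_2=\infty.
\]
In the limit point case with discrete spectrum it can be achieved by a
rotation, which changes at most the boundary condition \cite[\S1]{RW}. A
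limit circle system on a finite interval $[0,b)$, with the condition
$y_2(b)=0$, is included by putting $H=\operatorname{diag}(0,1)$ on
$[b,\infty)$; see \cite[\S2.2]{LRW}.

Let $v$ and $u$ be the first and second columns of $H^{1/2}$. By
\cite[\S2]{RW}, $\mathcal A_H$ is injective, $\mathcal A_H^{-1}$ is bounded
if and only if $T_{u,v}$ is bounded, and in that case the two operators have
the same singular values. (The operator $C_{[H]}$ of \cite{RW} is
$-T_{u,v}$.) For real $c$ we have
\[
\|u\|_\Delta^2=\int_\Delta h_2,\qquad
\|v-cu\|_\Delta^2=\int_\Delta(h_1-2ch_3+c^2h_2),\qquad
\delta(\Delta)^2=\det\int_\Delta H .
\]
Thus $X(x)=\int_0^xh_2$, and the number $\rho_n(u,v)$, computed with real
chains, is given directly by the entries of $H$. Denote it by $\rho_n(H)$.
Theorems \ref{T:main} and \ref{T:ideal} now read as follows.

\begin{thm}
Suppose that $\mathcal A_H$ has discrete spectrum. Enumerate its eigenvalues
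so that $0<|\lambda_0|\le|\lambda_1|\le\cdots$, with $1/\lambda_n=0$ once
they are exhausted. Then
\[
\rho_n(H)\le\frac1{|\lambda_n|}\le4\rho_n(H),\qquad n\ge0,
\]
and for every $0<p<\infty$
\[
\sum_n\frac1{|\lambda_n|^p}\asymp
\sum_{n\in\Z}\Bigl(2^n\int_{\wt W_n}h_1\Bigr)^{p/2}
+\sum_{I\in\D}\Bigl(\det\int_{\wt I}H\Bigr)^{p/2}.
\]
Conversely, if the right side is finite, then the spectrum is discrete.
\qed
\end{thm}

In the limit circle case let $\kappa(r)$ be the least number of intervals
$\Delta$ with $\det\int_\Delta H\le r^{-2}$ into which $[0,b)$ can be
divided. This is the quantity produced by the partition algorithm of
\cite{LRW}. Their upper estimate in terms of $\kappa$ carries a factor
$\log r$, and they show that it cannot be removed for the Stieltjes
transform. For the counting function and for the Schatten classes it is not
needed.

\begin{cor}
In the limit circle case, $\#\{n:|\lambda_n|<r\}\le3\kappa(\sqrt2\,r)$ for
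all $r>0$. For $0<p<\infty$,
\[
\sum_n|\lambda_n|^{-p}<\infty\iff\int_1^\infty\kappa(r)\,r^{-p-1}dr<\infty.
\]
\end{cor}

\begin{proof}
Since $v=0$ on $[b,\infty)$, the first assertion is Lemma~\ref{L:up}. It
gives the implication from right to left.

For the converse we may assume $v\ne0$. Given $r\ge1$, let $n_0$ be the
largest integer with $2^{n_0}\int h_1\le r^{-2}$. On the interval
$X^{-1}([0,2^{n_0}))$ we have $\delta\le1/r$. The rest of $[0,b)$ is covered
by at most $C_H(1+\log r)$ intervals $\wt W_n$, where $C_H$ depends on $H$.
Bisect these as in the proof of Theorem~\ref{T:ideal}, and intersect the
resulting intervals with $[0,b)$. We find
\[
\kappa(r)\le1+C_H(1+\log r)+\#\{I\in\D:\delta(\wt I)>1/r\}.
\]
The right side is integrable against $r^{-p-1}dr$ on $(1,\infty)$, because
$\sum_I\delta(\wt I)^p<\infty$ by Theorem~\ref{T:ideal}.
\end{proof}

\end{document}
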